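\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ai}{\mathcal A}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sw}{Swan}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\title[Finite monodromy of two-parameter families]{Finite monodromy of two-parameter families of exponential sums: the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all polynomials $f$ over a finite field for which the local system of the exponential sums $(s,t)\mapsto\sum_x\psi(sf(x)+tx)$ has finite monodromy. There is no restriction on the shape of $f$, and the characteristics $2$ and $3$ are included. Garc\'ia-Cort\'es and Rojas-Le\'on had treated binomials and polynomials of Belyi type.
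\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $k$ of characteristic $p$, an algebraic closure $K$ of $k$ and a prime $\ell\ne p$. Let $\psi$ be a non-trivial additive character of $\F_p$, extended to all finite subfields of $K$ through the trace. A polynomial is \emph{additive} if all its exponents are powers of $p$. If $f\in k[x]$ is not the sum of an additive polynomial and a constant, the sums
$$
(k';s,t)\mapsto-\frac1{\sqrt{\#k'}}\sum_{x\in k'}\psi(sf(x)+tx),
$$
for $k'/k$ finite, are the Frobenius traces of a lisse $\ell$-adic sheaf $\FF_f$ on $U_f\times\AAA^1$, where $U_f\subseteq\Gm$ is open and dense \cite[Section 2]{GR24}. We ask when the monodromy group of $\FF_f$ is finite. The answer is the same for the geometric and the arithmetic group.

The basic examples come from the following sets of exponents, which we call \emph{admissible}:
\begin{enumerate}
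\item $\{1\}\cup\{p^i+1:i\ge0\}$;
\item $\{\frac{p^i+1}2:i\ge0\}$, if $p>2$;
\item $\{\frac{q^i+1}{q+1}:i\ge1\text{ odd}\}$, for a fixed power $q>1$ of $p$;
\item $\{1,3,13\}$, if $p=2$;
\item $\{1,2,4,5\}$ and $\{1,2,4,7\}$, if $p=3$;
\item $\{1,2,3\}$ and $\{1,7\}$, if $p=5$.
\end{enumerate}
A polynomial is \emph{admissible} if the prime-to-$p$ parts of its positive exponents lie in a single admissible set. The next statement is part of \cite[Theorems 10.2.6 and 11.2.3]{KT24}, where Katz and Tiep classify the families in which the coefficients of a given set of monomials vary independently.

\begin{thm}[Katz, Tiep]\label{KT}
If $g\in K[x]$ is admissible, the local system of the sums $t\mapsto\sum_x\psi(g(x)+tx)$ has finite geometric monodromy.
\end{thm}

Their classification decides the finiteness of $\FF_f$ for monomials. Garc\'ia-Cort\'es and Rojas-Le\'on \cite{GR24} decided it for $f=x^d+\lambda x^e$ and for $f=(x-\alpha)^d(x-\beta)^e$. For these shapes the Mellin transform of the trace function is a product of Gauss and Jacobi sums, so finiteness amounts to an inequality for Kubert's $V$ function. A general polynomial has no such formula. In this article we settle the general case by a different method.

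\begin{thm}\label{main}
Let $p$ be any prime, and let $f\in k[x]$ not be the sum of an additive polynomial and a constant. The following are equivalent:
\begin{itemize}
\item[(a)] $\FF_f$ has finite monodromy.
\item[(b)] The restriction of $\FF_f$ to $\{s\}\times\AAA^1$ has finite geometric monodromy for infinitely many $s\in U_f(K)$.
\item[(c)] There are an admissible $h\in K[x]$, additive $L,A\in K[x]$ and $b\in K$ such that
$$f(x)=h(L(x)+b)+A(x).$$
\end{itemize}
\end{thm}

The substitution $L$ cannot be omitted. It accounts, for instance, for the Belyi polynomials $x^d(x+1)^d=(x^2+x)^d$ in characteristic $2$ found in \cite{GR24}.

The sheaves in (b) are Airy sheaves in the sense of \v Such \cite{S00}. Section \ref{airy} collects their properties. In Section \ref{periods} we show that, for non-quadratic $f$, a translation symmetry of $sf$ cannot move with $s$. This reduces the problem to primitive Airy sheaves. We treat small degrees in Section \ref{small}, list the possible groups in Section \ref{groups}, recover the polynomial from the group in Section \ref{recover}, and conclude in Section \ref{final}.

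The criterion for primitivity is due to \v Such. The strategy of reducing to almost quasisimple groups and confronting Swan conductors with small representations follows Katz and Tiep \cite{KT21,KT24}; see \cite{AKNOT} for Airy sheaves. Our proof depends on the classification of finite simple groups, on the published tables of their small representations and, in characteristic $2$, on a theorem of Scholten and Zhu \cite{SZ02}.

\section{Airy sheaves}\label{airy}

For $g,g_1\in K[x]$ write $g\sim g_1$ if $g-g_1=u^p-u$ with $u\in K[x]$. Every $g$ is equivalent to a unique \emph{reduced} polynomial, meaning one whose exponents are prime to $p$. Its degree is the \emph{reduced degree} of $g$, taken to be $0$ if $g\sim0$. We write $\LL_g$ for the Artin--Schreier sheaf $\LL_{\psi(g)}$, and use the same notation over local fields.

If $g$ has reduced degree $d\ge2$, the Fourier transform $\Ai_g$ of $\LL_g$ is lisse of rank $n=d-1$ on $\AAA^1$. By \cite[Proposition 2.1]{KRLT20}, it has finite monodromy if and only if all the sums $\sum_{x\in k'}\psi(g(x)+tx)$ are divisible by $\sqrt{\#k'}$ as algebraic integers. Equivalently, the Frobenius eigenvalues on $H^1_c(\AAA^1_K,\LL_{g+tx})$ are so divisible. In that case we call $g$ an \emph{FM-polynomial}. We include the polynomials of reduced degree at most $1$, for which the divisibility is clear.

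\begin{lemma}\label{subst}
Let $L\neq0$ and $A$ be additive and $b\in K$. Then $g$ is an FM-polynomial if and only if $g(L(x)+b)+A(x)$ is.
\end{lemma}

\begin{proof}
Additive polynomials are equivalent to linear ones, so only $L$ matters. Write $uL(x)\sim L^*(u)x$. Fourier inversion gives
$$
\sum_x\psi(g(L(x))+tx)=\sum_{L^*(u)=t}\ \sum_y\psi(g(y)+uy),
$$
which proves one implication. The other holds because $\LL_{g+ux}$ is a direct summand of $L_*\LL_{g\circ L+L^*(u)x}$.
\end{proof}

Let $V$ be the representation of $\pi_1(\AAA^1_K)$ given by $\Ai_g$. Let $G$ be its image, and $\bar G$ the quotient of $G$ by its scalars. Denote by $I\supseteq P\supseteq P_0$ the images of the inertia group at $\infty$, of the wild inertia group, and of the ramification group of upper index $d/n$. Let $n_0$ be the prime-to-$p$ part of $n$. We use four known facts.

\smallskip
(F1) All slopes of $V$ are $d/n$. Hence $I$ is irreducible, and $V|_P$ is a sum of $n_0$ irreducible \emph{blocks} $W_j$, $j\in\ZZ/n_0$, which $I$ permutes cyclically \cite[1.14]{K88}. The refined Swan conductor embeds the characters of the graded piece of index $d/n$ of the inertia group, equivariantly, in the line $Kt^{d/n}$ \cite[Section 1]{S09}. So $P_0\cong\F_p(\zeta)$, where $\zeta$ has order $n_0$, and $c\in\F_p(\zeta)$ acts on $W_j$ by the scalar $\psi(c\zeta^j)$. In particular different blocks have different characters on $P_0$.

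\smallskip
(F2) Suppose that $p>2$, that $g$ is reduced and that $p(d-2-\deg g'')<(p-2)d$. Put $t=-g'(x)$. Then $V|_I$ is induced from $K((1/x))$ to $K((1/t))$ by a tame twist of $\LL_{g(x)+tx}$. This is the stationary phase formula of Abbes and Saito \cite[Section 3]{AS10}.

\smallskip
(F3) If $g_1$ also has reduced degree $d$, then $\Ai_g\otimes\Ai_{g_1}^\vee$ and $\LL_{g-g_1}$ have the same cohomology with compact supports (Plancherel). In particular the trace zero part $\End^0(V)$ has none. If $e$ is the reduced degree of $g-g_1$, the Euler--Poincar\'e formula gives
\begin{equation}\label{swan}
\Sw(\Ai_g\otimes\Ai_{g_1}^\vee)=n^2+e-1.
\end{equation}

(F4) We have $\Ai_g\otimes\LL_{at}\cong\Ai_{g(x-a)}$ and $\Ai_g^\vee\cong\Ai_{-g(-x)}$. If $g(-x)\sim-g(x)$, as is always the case for $p=2$, then $V$ is symplectic \cite[3.10]{K05}. If $G$ is finite, its character takes values in $\QQ(\mu_p)$.

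\smallskip
In the rest of this section, $G$ is finite and $n\ge2$.

\begin{lemma}\label{mindim}
\begin{enumerate}
\item A quotient of $G$ whose upper breaks at $\infty$ are at most $1$ is an elementary abelian $p$-group.
\item A representation of $G$ of dimension less than $n$, over a field of characteristic different from $p$, has slopes at most $1$. In particular every linear character of $G$ is some $\LL_{at}$.
\item Let $\tilde G$ be a central extension of a quotient of $G$ by a finite group of order prime to $p$. Every representation of $\tilde G$ of dimension less than $n$, in characteristic different from $p$, has abelian image.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The corresponding Galois cover of $\AAA^1$ has positive Euler characteristic, so it is $\AAA^1$. The group acts freely on it, hence by translations.

(2) A slope $\lambda>1$ of multiplicity $m$ satisfies $m\lambda\in\ZZ$. So $1+1/m\le\lambda\le1+1/n$ and $m\ge n$.

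(3) The group $\pi_1(\AAA^1_K)$ has cohomological dimension $1$, so its map to the quotient lifts to $\tilde G$. The lift has the same breaks, because the higher ramification groups are pro-$p$. Now argue as in (2) and (1).
\end{proof}

We call $g$ \emph{aperiodic} if $g(x+a)\sim g(x)$ only for $a=0$.

\begin{lemma}\label{primitive}
Let $g$ be aperiodic. Then $\End(V)$ contains no non-trivial linear character of $G$. Every non-scalar normal subgroup $H$ of $G$ is irreducible, and if $H$ is perfect then $V|_H$ is not orthogonal.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{mindim} and (F4). Suppose that $V$ is induced from a proper subgroup. The non-trivial part of the permutation representation on the cosets lies in $\End(V)$ and has dimension less than $n$. It is then a sum of non-trivial linear characters, which is impossible. So $V$ is primitive.

If $H$ is reducible, Clifford theory now gives a $G$-stable tensor decomposition $V=V_1\otimes V_2$ with $2\le\dim V_1\le\sqrt n$. Then $\End^0(V_1)\subseteq\End^0(V)$ has dimension less than $n$, and we get the same contradiction.

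Finally, if $V|_H$ is self-dual then $V^\vee\cong V\otimes\LL_{at}$ for some $a$, that is, $-g(-x)\sim g(x-a)$. For $p=2$, $V$ is symplectic. For $p>2$, its twist $\Ai_{g(x-a/2)}$ is symplectic by (F4), and twisting does not change $V|_H$ when $H$ is perfect.
\end{proof}

\section{Periods in two-parameter families}\label{periods}

If $f=\sum a_ex^e$, the reduced form of $sf$ is
$$
g_s=\sum_{p\nmid e}c_e(s)x^e,\qquad c_e(s)=\sum_{j\ge0}(sa_{ep^j})^{1/p^j}.
$$
The $c_e$ are additive polynomials in a $p$-power root of $s$. If $c_e$ has infinitely many zeros, all the $a_{ep^j}$ vanish.

The \emph{weight} of an exponent is the sum of its digits in base $p$. A polynomial is \emph{quadratic} if its exponents have weight at most $2$. Put $\Delta_af=f(x+a)-f(x)$. This operator lowers the maximal weight.

\begin{prop}\label{period}
Let $f$ be non-quadratic, and suppose that $\Delta_af$ is non-constant for all $a\ne0$. Then $sf$ is aperiodic for all but finitely many $s\in K$.
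\end{prop}

\begin{proof}
Otherwise the closed set $\{(s,a):s\Delta_af\sim0\}$ contains an irreducible curve $C$ on which $s$ is non-constant and $a$ is not identically zero. By hypothesis $a$ is then non-constant too. If $(s_1,a_1)$ and $(s,a)$ lie on $C$, then
\begin{equation}\label{second}
(s-s_1)\Delta_{a_1}\Delta_af\sim0.
\end{equation}

\emph{The case $p>2$.} For an exponent $e$ of $f$ of weight at least $2$, let $i(e)$ be the least $i$ of weight $2$ with $p\nmid\binom ei$. Put $N=\max(e-i(e))$, which is positive because $f$ is not quadratic. Every $\Delta_{a_1}\Delta_af$ has degree at most $N$. The coefficient of $x^N$ in $\Delta_a\Delta_af$ is
$$\sum_{e-i(e)=N}2\binom e{i(e)}a_ea^{e-N},$$
a non-zero polynomial in $a$. Choose a smooth point $(s_1,a_1)$ of $C$ where it does not vanish, and write the left side of \eqref{second} as $\sum r_ix^i$. At this point all the $r_i$ vanish to at least the order of $s-s_1$, and $r_N$ to exactly that order. But \eqref{second} implies $r_N+r_{N/p}^p+r_{N/p^2}^{p^2}+\dots=0$, the sum being over integral indices. This is a contradiction.

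\smallskip
\emph{The case $p=2$, first step: $C$ is a coset of a subgroup of $\mathbb G_a^2$.} Let $w\ge3$ be the maximal weight in $f$. Let $B(s,a,b)$ be a non-zero coefficient of the reduced form of $s\Delta_a\Delta_bf$ at an exponent of weight $w-2$. It is additive in each variable. It vanishes if $a=b$, if $(s,a)\in C$, or if $(s,b)\in C$.

Replace the coordinates $s,a$ by $2$-power roots, so that $ds$ and $da$ are non-zero in the function field of $C$, and put $\kappa=ds/da$. For all but finitely many $(s_1,a_1)\in C$, a suitable Frobenius twist of $B(\cdot,\cdot,a_1)$ is a polynomial
$$B_1(X,Y)=\sum_{i,j\ge0}b_{ij}X^{2^i}Y^{2^j}$$
which is not a square, vanishes on $C$, and satisfies $B_1(s_1,Y)=B_1(X,a_1)=0$. Thus $B_1(s-s_1,a-a_1)=0$ on $C$. We may assume that $s-s_1$ and $a-a_1$ are uniformizers at $(s_1,a_1)$, and then $b_{00}=0$. Differentiating $B_1(s,a)=0$ gives
\begin{equation}\label{diff}
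\alpha(s)=\kappa\beta(a),\qquad\alpha=\sum_ib_{i0}X^{2^i},\quad\beta=\sum_jb_{0j}Y^{2^j}.
\end{equation}
Here $\alpha$ and $\beta$ are non-zero squares, and $\alpha(s_1)=0$. If $\kappa$ is constant, \eqref{diff} proves the claim.

Suppose that $\kappa$ is not constant. Varying $s_1$, we get two non-proportional pairs $(\alpha,\beta)$. Let $Q\ge2$ be the largest power of $2$ such that all four polynomials are $Q$-th powers. Taking roots, we get $\kappa=\lambda^Q$ and a two-dimensional space of pairs of additive polynomials with $\alpha(s)=\lambda\beta(a)$. The derivatives $\alpha',\beta'$ are constants, and
$$\alpha'\lambda^Q+\beta'\lambda=\beta(a)\,d\lambda/da.$$
Some pair has $(\alpha',\beta')\ne0$, so $d\lambda\ne0$. It follows that every non-zero pair has $(\alpha',\beta')\ne0$. Choose a basis with $(\alpha_1',\beta_1')=(0,1)$ and $(\alpha_2',\beta_2')=(1,0)$. Then
$$\lambda^{Q-1}=\beta_2(a)/\beta_1(a)=\alpha_2(s)/\alpha_1(s).$$
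Take a place of $C$ where $a$ vanishes. There $\beta_2(a)/\beta_1(a)$ vanishes, hence so do $\lambda$, $\alpha_1(s)$ and $\alpha_2(s)$. So $s$ specializes to a common root of $\alpha_1$ and $\alpha_2$. This root is simple for $\alpha_2$ and multiple for $\alpha_1$, so $\alpha_2(s)/\alpha_1(s)$ has a pole. This is a contradiction.

\smallskip
\emph{Second step.} In the original coordinates, we can now parametrize $C$ by $s=s_0+\sigma(u)$, $a=a_0+\alpha(u)$, with $\sigma,\alpha$ additive and non-zero. Put $F(v)=f(\alpha(v))$ and $F_1(v)=f(a_0+\alpha(v))$. These polynomials have the same terms of weight $w$. For every $u\in K$,
$$(s_0+\sigma(u))(F_1(u+v)+F(v))\sim0\quad\text{in }K[v].$$
Let $u_1,\dots,u_w\in K$ and $2\le j\le w$. Apply $\Delta_{u_1},\dots,\Delta_{u_j}$ in the variable $u$, and $\Delta_{u_{j+1}},\dots,\Delta_{u_w}$ in the variable $v$. Discarding constants, we get
$$T_1+\dots+T_j\sim0,\qquad T_i=\sigma(u_i)\Big(\prod_{l\ne i}\Delta_{u_l}\Big)F(v).$$
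The cases $j=2$ and $j=3$ give $T_3\sim0$. Since $\sigma(u_3)$ is arbitrary, all $(w-1)$-fold differences of $F$, and hence of $f$, are constant. This contradicts the definition of $w$.
\end{proof}

\section{Polynomials of small degree}\label{small}

\begin{lemma}\label{two}
Let $p=2$ and let $g$ be an FM-polynomial of reduced degree $d\le17$. Then some translate $g(x+b)$ has an admissible reduced form.
\end{lemma}

\begin{proof}
We may assume $d\ge5$. The curve $y^2+y=g(x)$ is supersingular of genus $(d-1)/2\le8$. Scholten and Zhu \cite{SZ02} show that, up to $\sim$ and an affine change of $x$, the polynomial of such a curve is one of
\begin{gather*}
x^5+c_3x^3,\qquad x^9+c_5x^5+c_3x^3,\qquad x^{17}+c_9x^9+c_5x^5+c_3x^3,\\
x^{11}+c_3x^3+c_1x,\qquad x^{13}+c_3x^3+c_1x.
\end{gather*}
All of these are admissible.
\end{proof}

In characteristic $3$ we use the usual digit method for estimating first slopes; compare \cite{B12}.

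\begin{lemma}\label{three}
Let $p=3$ and let $g=\sum c_ex^e$ be a reduced FM-polynomial of degree $d\le13$. Then $c_8=0$. If $d=7$ then $c_5=0$, and if $d=13$ then $c_{11}\ne0$. In particular $g$ is admissible if $d\le8$.
\end{lemma}

\begin{proof}
Let $g$ be defined over $\F_{3^{r_0}}$. We may assume that its maximal weight $w$ is at least $3$. Put
$$T_r=\sum_{(m_{e,i})}\ \prod_{e,i}\frac{c_e^{3^im_{e,i}}}{m_{e,i}!},$$
where the sum is over the ways of writing $3^r-1=\sum m_{e,i}3^ie$ as an addition without carries, using only exponents $e$ of weight $w$. We claim that $T_r=0$ for large $r$.

Choose $R=r+j$ divisible by $r_0$, with $3\le j<3+r_0$. Let $\omega$ be the Teichm\"uller character of $\F_{3^R}$, and put $b=3^R-3^r$ and $\Sigma=\sum_{x\ne0}\omega(x)^b\psi(g(x))$. Dwork's formula reads $\psi(u)=\prod_{i<R}\mathrm{AH}(\varpi\omega(u)^{3^i})$, where $\mathrm{AH}$ is the Artin--Hasse exponential and $\varpi^2/3$ is a unit. It expands $\Sigma$ as a sum over the families $(m_{e,i})$ with $b+\sum m_{e,i}3^ie\equiv0\pmod{3^R-1}$, each term being divisible by $\varpi^{\sum m_{e,i}}$.

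Add the digits of these summands in columns indexed by $\ZZ/R$. Their total is at least $2R$, with equality only if every column has sum $2$. So $w\sum m_{e,i}\ge2r$, with equality exactly for the families defining $T_r$. If $T_r\ne0$, then $\Sigma$ has $\varpi$-adic valuation $2r/w$.

On the other hand, $\sum_{t\ne0}\omega(t)^{-b}\sum_x\psi(g(x)+tx)$ has valuation at least $R$. It is the product of $\Sigma$ and a Gauss sum of valuation $2j$. So $2r/w\ge r-j$, which fails for large $r$. This proves the claim.

The only possible exponent of weight greater than $3$ is $8$. If $c_8\ne0$, then $T_{2m}$ is a power of $c_8$ for every $m$. Hence $c_8=0$.

Suppose also $c_{11}=0$. The exponents of weight $3$ are then $5,7,13$, with digits $(2,1)$, $(1,2)$, $(1,1,1)$ starting from the units. Put $A_m=T_{3m}$. Let $B_m$ be the analogous sum for the number whose digits are $3m+1$ twos followed by a one. Filling the columns from the units upwards, we find $A_0=1$, $B_0=c_5$ and
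$$
A_{m+1}=\tfrac12c_{13}^{2\cdot27^m}A_m+c_7^{3\cdot27^m}B_m,\qquad
B_{m+1}=c_5^{27^{m+1}}A_{m+1}+c_{13}^{12\cdot27^m}B_m.
$$
If $d=7$ then $A_{m+1}=(c_5c_7^3)^{27^m}A_m$, so $c_5=0$. If $d=13$ the recursion is invertible, so $(A_m,B_m)\ne0$ for all $m$. Then $A_m=A_{m+1}=0$ forces $c_7=0$, in which case no $A_m$ vanishes. So $d=13$ is impossible when $c_{11}=0$.
\end{proof}

\section{The possible finite monodromy groups}\label{groups}

In this section and the next, $g$ is a reduced aperiodic FM-polynomial, and
\begin{equation}\label{range}
n\ge18\ \text{ if }p=2,\qquad n\ge9\ \text{ if }p=3,\qquad n\ge2\ \text{ if }p\ge5.
\end{equation}
As a quotient of $\pi_1(\AAA^1_K)$, the group $G$ is generated by its $p$-elements.

\begin{prop}
$G$ has an irreducible quasisimple normal subgroup $E$.
\end{prop}

\begin{proof}
Let $\bar R$ be a minimal normal subgroup of $\bar G$. Its preimage $R$ is irreducible by Lemma \ref{primitive}.

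Suppose first that $\bar R$ is an elementary abelian $r$-group. Then $n=r^m$ and $\bar R\cong\F_r^{2m}$, the group $G/R$ embeds in $Sp_{2m}(r)$, and $\End(V)$ is the direct sum of the lines spanned by the elements of $\bar R$. Also $G$ contains the scalars $\mu_r$, so $r\in\{2,p\}$ by (F4).

If $r=p$, choose $v\ne0$ in $\bar R$ fixed by $P$. Let $Y\to\AAA^1$ be the cover defined by the $G$-orbit of $v$. The lines in this orbit span a summand of $\End^0(V)$, which is the direct image of a rank one sheaf on $Y$ of order divisible by $p$. By (F3), $\chi_c(Y)$ is the sum of the Swan conductors of that sheaf, so $Y$ is $\AAA^1$ or $\Gm$. In the second case the sheaf would be tame, and so of order prime to $p$. Hence $Y=\AAA^1$ and $I$ is transitive on the orbit. Then $P$ fixes the orbit pointwise, so the cover is tame and therefore trivial. The line of $v$ now contradicts Lemma \ref{primitive}.

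If $r=2\ne p$ and $m\ge3$, then $2m<n$, so $G/R$ has breaks at most $1$. The same then holds for $\bar G$, contrary to Lemma \ref{mindim}(1). If $m\le2$, then $p\ge5$ divides $|Sp_{2m}(2)|$. This forces $p=5=d$, which is impossible.

So $\bar R$ is a product of $m$ non-abelian simple groups. The group $E=[R,R]$ is irreducible, and $V|_E=V_1\otimes\dots\otimes V_m$, where the factors have dimension $a\ge2$ and are permuted transitively by $G$. Since $m<n$, Lemma \ref{mindim} shows that $m$ is a power of $p$. Suppose $m>1$. If $p=2$, the $V_i$ are self-dual of the same type, so $V|_E$ is orthogonal, which is excluded. If $p>2$, Lemma \ref{mindim} applied to $\bigoplus\End^0(V_i)$ gives $m(a^2-1)\ge a^m$. Then $p=m=3$ and $n=8$, contrary to \eqref{range}.
\end{proof}

Let $S=E/Z(E)$, so that $S\subseteq\bar G\subseteq\Aut(S)$.

\begin{prop}\label{list}
One of the following holds, where $q$ is a power of $p$ and $m\ge1$:
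\begin{itemize}
\item[(i)] $p>2$, $S=PSp_{2m}(q)$, and $V|_E$ is a Weil representation of degree $\frac{q^m-1}2$.
\item[(ii)] $S=PSU_{2m+1}(q)$, and $V|_E$ is the Weil representation of degree $\frac{q^{2m+1}-q}{q+1}$.
\item[(iii)] $p=5$, $E=2.J_2$ and $n=6$.
\item[(iv)] $p=3$, $E=6.Suz$ and $n=12$.
\end{itemize}
\end{prop}

\begin{proof}
We have the following restrictions.
\begin{itemize}
\item[(R1)] $V|_E$ is not orthogonal, and its character has values in $\QQ(\mu_p)$.
\item[(R2)] $p\nmid n+1$.
\item[(R3)] $n$ is at most the degree of any representation with non-abelian image of a group $\tilde G$ as in Lemma \ref{mindim}(3), in characteristic different from $p$.
\item[(R4)] $\bar G$ has an element of order $n_0$ and, if $n_0>1$, a subgroup isomorphic to the additive group of $\F_p(\mu_{n_0})$.
\end{itemize}
We compare them with the small representations of quasisimple groups. For individual groups we use \cite{Atlas,HM01}, for classical groups \cite{TZ96,N10}, and for exceptional groups \cite{Lb01}. We count the Tits group as sporadic, and write $Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ as $L_2(9)$, $U_3(3)$, $L_2(8)$.

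\smallskip
{\bf Alternating groups $A_m$, $m\ge7$.} Here $n\le m-1$ by (R3). Then (R1) leaves only $2.A_7$ with $n=4$ and $p=7$, which violates (R4).

\smallskip
{\bf Sporadic groups.} If $p=2$, then $n$ is at most the least degree of a faithful character of $\Aut(S)$. No cover of $S$ has a rational symplectic irreducible character of degree between $18$ and this bound. If $p>2$, then $\bar G=S$. Apart from (iii) and (iv), the triples $(E,n,p)$ allowed by (R1) and (R3) are among
\begin{gather*}
(2.M_{22},10,7),\quad(He,51,7),\quad(3.O'N,342,3),\\
(3.Fi_{24}',783,3),\quad(J_4,1333,7),\quad(Ly,2480,11).
\end{gather*}
In each of them $|\F_p(\mu_{n_0})|$ does not divide $|S|$.

\smallskip
{\bf Lie type, but not in characteristic $p$.} Let $\mathbf G$ be the corresponding algebraic group. The automorphisms of $S$ induced by algebraic automorphisms of $\mathbf G$ form a normal subgroup of $\Aut(S)$ with cyclic quotient. By Lemma \ref{mindim}, the image of $\bar G$ in this quotient has order $c\in\{1,p\}$. Inducing the Lie algebra of $\mathbf G$ gives $n\le c\dim\mathbf G$. The tables of minimal degrees then leave
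\begin{gather*}
L_2(r)\ (r\le9),\ L_3(4),\ L_4(2),\ U_3(3),\ U_4(3),\ U_j(2)\ (4\le j\le7),\ PSp_6(3),\\
Sp_6(2),\ Sp_8(2),\ \Omega_8^+(2),\ Sz(8),\ G_2(3),\ G_2(4),\ {}^3D_4(2),\ F_4(2).
\end{gather*}

For $p=2$ the bound reaches $18$ only for $PSp_6(3)$ (where $n\le21$) and $G_2(3)$ (where $n\le28$). No even degree occurs in these ranges.

For $p=3$, (R1) and $n\ge9$ leave $U_5(2)$ with $n=10,11$, $U_6(2)$ with $n=21$, $U_7(2)$ with $n=42,43$, and $G_2(4)$ with $n=12$. The natural modules, of dimensions $5,6,7,6$, contradict (R3). (For $U_6(2)$ we have $E=SU_6(2)$ and $|G/E|\le3$, so the module extends to $G$. In the other cases $\bar G=S$.)

For $p\ge5$ we have $\bar G=S$, and (R3) for the natural module leaves $A_5$, $L_3(2)$, $U_4(2)$ and $\Omega_8^+(2)$, with $n=2,3,4,8$. Since $p$ divides $|S|$, the first two are of Lie type in characteristic $p$. The last two violate (R1).

\smallskip
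{\bf Lie type in characteristic $p$.} The characters of $SL_2(2^j)$ are orthogonal, and $2.L_2(4)$ is excluded by \eqref{range}. For the other groups we choose a non-trivial irreducible character $\rho$ of the simply connected group, whose centre has order prime to $p$.

In types $A_j$ ($j\ge2$), $D_j$ and $E_6$, twisted or not, we take the smallest non-trivial unipotent character. It extends to $\Aut(S)$ by \cite[Theorems 2.4 and 2.5]{M08}. In the other types $\bar G/S$ is a cyclic $p$-group, and we take a character of the smallest degree. It is unique, except for symplectic groups with $p$ odd, ${}^2B_2$ and ${}^2F_4$, where there are two and $|\bar G/S|$ is odd. So it is $\bar G$-invariant, and extends. In all cases $n\le\rho(1)$ by (R3).

Suppose that $S\neq L_4(3)$ and that $S$ has no exceptional Schur multiplier. Besides (i) and (ii), the non-trivial characters of degree at most $\rho(1)$ are the following.
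\begin{itemize}
\item Unipotent characters of the principal series, and rational unipotent characters of the split groups $Sp_{2j}(q)$, $F_4(q)$ ($q$ even) and $\Omega_{2j+1}(3)$. These are orthogonal; see \cite{Lu02} for the latter groups.
\item The smallest characters of ${}^2B_2(q)$ and ${}^2F_4(q)$. These are not real, contrary to (R1).
\item Characters of degree $\frac{q^{2j}-1}{q+1}$ of $SU_{2j}(q)$, and of degree $\frac{(q^j-1)(q^{j-1}-1)}{q^2-1}$ of $\Omega_{2j}^+(q)$ with $q\le3$. These violate (R2).
\item Characters of degree $\frac{q^{2j}-1}{q^2-1}$ of $\Omega_{2j+1}(q)$ ($j\ge3$, $q\ge5$), $q^3\pm1$ or $q^4+q^2+1$ of $G_2(q)$, $q^2-q+1$ of ${}^2G_2(q)$, and $q^8+q^4+1$ of $F_4(q)$ ($q$ odd). Here $n=n_0$ exceeds the order of every maximal torus, contrary to (R4).
\end{itemize}

Among the remaining groups, $\rho(1)$ is in the range \eqref{range} only for
\begin{align*}
p=2:&\quad L_3(4),\ U_6(2),\ \Omega_8^+(2),\ G_2(4),\ F_4(2),\ {}^2E_6(2),\\
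p=3:&\quad G_2(3),\ U_4(3),\ L_4(3),\ \Omega_7(3).
\end{align*}
The bounds are $20,22,28,65,833,1938$ and $14,21,39,78$ respectively. Now (R1) leaves $3_1.U_4(3)$ with $n=15,21$, and $3.\Omega_7(3)$ with $n=27$. The first contradicts (R3), because its double cover $6_1.U_4(3)$ has a character of degree $6$.

\smallskip
{\bf The group $3.\Omega_7(3)$.} Here $\bar G=S$. Let $\chi$ be the character of $V$. For a $3$-element $u\in E$, let $\delta(u)$ be the dimension of its fixed space on $\F_3^7$. Then
\begin{equation}\label{o7}
|\chi(u)|^2\le3^{\delta(u)-1}.
\end{equation}
This can be read from \cite{Atlas}, or from the subgroup $3^6{:}W(E_6)'$, which contains a Sylow $3$-subgroup and acts monomially through the $27$ minuscule weights of $E_6$. Write a non-central $u$ as $vw$ in this subgroup. Then $\chi(u)=0$ unless $w=1$ or $w$ has type $A_2$. If $w=1$, then $\delta(u)=5$ and $|\chi(u)|\in\{0,9\}$. If $w$ has type $A_2$, then $\delta(u)\ge3$, and $w$ fixes nine weights, those of the representation $3\otimes\bar3$ of $A_2\times A_2$. In that case $|\chi(u)|\le3$, unless $u$ is conjugate to $w$ modulo the centre, when $|\chi(u)|=9$ and $\delta(u)=5$.

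Let $1\oplus\Pi$ be the permutation representation on the $1093$ points of $\mathbb P^6(\F_3)$. By \eqref{o7},
$$
\frac{\mathrm{tr}(u|\Pi)}{1092}=\frac{3^{\delta(u)-1}-1}{728}\ge\frac{\mathrm{tr}(u|\End^0V)}{728}.
$$
So every wild ramification group fixes at least as large a proportion of $\Pi$ as of $\End^0(V)$. For $P$ the inequality is strict, since $P$ is irreducible on $V$. By (F3), $\Sw(\End^0V)=728$, and therefore $\Sw(\Pi)<1092$.

On the other hand, $G$ has three orbits on $\mathbb P^6(\F_3)$. The group $I$ stabilizes a totally singular subspace $T\ne0$, so it has at least five orbits: it preserves $T$, the non-singular points of $T^\perp$, and each of the three types of points outside $T^\perp$. The corresponding cover of $\AAA^1$ thus has Euler characteristic at most $6-5=1$. This gives $\Sw(\Pi)\ge1092$, a contradiction.
\end{proof}

\section{From the group to the polynomial}\label{recover}

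We go through the cases of Proposition \ref{list}. For the restrictions of Weil representations to parabolic subgroups we refer to \cite{G77}.

\begin{prop}\label{symplectic}
In cases {\rm(i)} and {\rm(iii)}, some translate of $g$ has an admissible reduced form.
\end{prop}

\begin{proof}
Let $\EE$ be the admissible set (2) in case (i), and $\{1,7\}$ in case (iii). Then $d\in\EE$ and $p\nmid n$. Put $\tau^n=t$. By (F2), $P$ acts on $V$ through the $n$ conjugates of $\LL_\phi$, for some reduced $\phi\in K[\tau]$ of degree $d$. Let $\gamma$ lift a generator of tame inertia, and write $\gamma\tau=\zeta\tau$. If $\tau^j$ occurs in $\phi$, then $\zeta^j$ is an eigenvalue of $\gamma$ on $\mathrm{Hom}(P,\F_p)$. We claim that
\begin{equation}\label{claim}
\text{every exponent $j<n$ of $\phi$ lies in $\EE$.}
\end{equation}

In case (iii), $P_0\cong\F_{25}$ maps onto a Sylow $5$-subgroup of $J_2$. So the eigenvalues are among $1,\zeta,\zeta^5$, and \eqref{claim} follows.

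In case (i), put $Q=q^m=p^N$ and regard $M=\F_q^{2m}$ as a symplectic space over $\F_p$. The group $\bar G/S$ has order at most $p$ and is generated by a field automorphism. So, up to a character of slope at most $1$, $V$ is the Weil representation of degree $n$ of $Sp(M)=Sp_{2N}(p)$, composed with an action of $\pi_1(\AAA^1_K)$ on $M$. The image of this action contains $Sp_{2m}(q)$, with index at most $p$.

The inertia group stabilizes a non-zero totally isotropic subspace of $M$. Let $T$ be a minimal one. The centre $\mathrm{Sym}^2T$ of the unipotent radical of its stabilizer fixes a subspace of dimension $(p^{N-\dim T}-1)/2$ of the Weil representation. As $I$ is irreducible, $T$ is Lagrangian. By minimality wild inertia acts trivially on $T$, so it acts on $M$ through $\mathrm{Sym}^2T$. We must find the eigenvalues of $\gamma$ on $T$.

An element $c\ne0$ of $P_0\cong\F_Q$ corresponds to a quadratic form $B$ on $M/T$. Comparing its two traces by (F1), we get $\sum_{y\in M/T}\psi(B(y))=\sum_{y\in\F_Q}\psi(cy^2)$. So $B$ is non-degenerate, and $P_0$ acts simply transitively on each non-trivial coset of $T$. In particular $T$ is the fixed space of $P_0\subseteq Sp_{2m}(q)$, so it is an $\F_q$-subspace.

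The permutation representation on $M\setminus0$ therefore has a single non-zero slope $d/n$, of multiplicity $(Q-1)^2$. Its Swan conductor is $Q^2-1$. So the connected cover defined by $M\setminus0$ has Euler characteristic $0$, and is $\Gm$. Its two points at infinity correspond to $T\setminus0$ and $M\setminus T$. In a suitable coordinate the cover is $t=R(v)$, where the Laurent polynomial $R$ has poles of order $Q-1$ at $0$ and $Q^2-Q$ at $\infty$. As the cover is \'etale, $v^QR'(v)$ is a non-zero constant.

Let $v_y$, for $y\in M\setminus0$, be the roots of $R(v)=t$, viewed as functions on the Galois closure, and put $v_0=0$. The differences $v_y-v_{y'}$, for $y\ne y'$, are units. Differentiating $v^Q(R(v)-t)$ shows that $\prod_{y'\ne y}(v_y-v_{y'})$ is constant. At the point above $\infty$ which defines $T$,
$$
|v_y|=|t|^{-1/(Q-1)}\quad(y\in T\setminus0),\qquad|v_y|=|t|^{1/(Q^2-Q)}\quad(y\notin T).
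$$
The action of tame inertia shows that different elements of $T$ give different leading terms, and so do different non-trivial cosets of $T$. For $y\notin T$, the $Q-1$ differences $v_y-v_{y'}$ with $y'\in y+T$ have equal absolute value, because there is a single wild break. By the product formula above, this value is $|t|^{-1/(Q-1)}$.

Thus $|v_y-v_{y'}|=|v_{y-y'}|$ for all $y\ne y'$. The same holds at every point above $\infty$, so $(v_y-v_{y'})/v_{y-y'}$ is constant. If $y,y'$ are independent over $\F_q$, some conjugate of $T$ contains $y'$ but not $y$. Looking at the corresponding point shows that the constant is $1$. Inserting a third vector for dependent pairs, we see that $y\mapsto v_y$ is additive.

Taking leading coefficients now embeds $T$ in $K$, with $\gamma$ acting as it does on $t^{-1/(Q-1)}$. So the eigenvalues of $\gamma$ on the dual of $\mathrm{Sym}^2T$ are the $\zeta^{(p^a+p^b)/2}$ with $0\le a\le b<N$. An exponent $j<n$ of $\phi$ therefore satisfies $2j\equiv p^a+p^b\pmod{Q-1}$. For reasons of size this is an equality, and $a=0$ because $p\nmid j$. This proves \eqref{claim}.

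To conclude, translate $g$ and reduce it, so that $x^{d-1}$ does not occur. Let $g_1$ be the sum of the terms of $g$ with exponents in $\EE$. It is an FM-polynomial by Theorem \ref{KT}. It is aperiodic, because $x^{d-1}$ occurs in $g_1(x+a)$ for $a\ne0$. Its rank puts it in the same case of Proposition \ref{list} as $g$, so its polynomial $\phi_1$ also satisfies \eqref{claim}.

Suppose $g\ne g_1$. Then $e=\deg(g-g_1)$ is less than $n$ and is not in $\EE$. By \eqref{swan},
$$\sum_{j\in\ZZ/n}\deg\big(\phi(\tau)-\phi_1(\zeta^j\tau)\big)=(n-1)d+e.$$
At most one term is less than $d$, so one term equals $e$. Hence $\tau^e$ occurs in $\phi$ or in $\phi_1$, contrary to \eqref{claim}.
\end{proof}

\begin{prop}\label{unitary}
In case {\rm(ii)}, some translate of $g$ has an admissible reduced form.
\end{prop}

\begin{proof}
Put $q=p^\kappa$ and $N=q^{2m}-1$. Since $(q,m)\ne(2,1)$, we have
$$N=(q+1)n_0,\qquad d=qn_0+1,\qquad q^{2m-2}<n_0<q^{2m-1}.$$
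Let $z^N=t$ and $F=K((1/z))$. Over $F$ the slope of $V$ is $r=Nd/n=N+1+1/q$.

\smallskip
\emph{Step 1: the inertia group.} The Weil representation extends to a representation $V_0$ of $\bar G$ \cite{M08}, and $V=V_0\otimes\LL_{at}$ for some $a$. In this step $I$ and $P$ denote the images in $\bar G$. The irreducible representations of $\bar G/S\subseteq\Out(S)$ have degree at most $2\kappa<n$. So $\bar G/S$ is an elementary abelian $p$-group, and $\bar G=SP$.

The group $I$ stabilizes a totally isotropic subspace $T\ne0$ of $\F_{q^2}^{2m+1}$. Let $U$ be the unipotent radical of its stabilizer, and $Z$ the centre of $U$. If $\dim T<m$, then $Z$ has non-zero fixed vectors in $V_0$, so $\dim T=m$. Then $V_0$ is a sum of $n_0$ distinct irreducible representations of $U$ of dimension $q$, indexed by $(T^*\setminus0)/\mu_{q+1}$. The group $I$ permutes them transitively, so $P$ fixes each one, and they are the blocks.

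A semilinear map preserving every $\mu_{q+1}$-orbit of $T^*$ is a scalar, or else $m=1$ and it has the form $y\mapsto cy^q$. So either $P\subseteq U$, or $p=2$, $m=1$ and $\bar G$ contains the involutory field automorphism. In the second case this automorphism inverts a cyclic group of pseudo-reflections in $S$, of odd order $o=(q+1)/\gcd(3,q+1)>1$. Their trace on $V_0$ is $1-q$. So the two-dimensional representations of the resulting dihedral group occur with odd multiplicity $(q^2-1)/o$. These are orthogonal while $V_0$ is symplectic, which is impossible.

Hence $P\subseteq U$ and $\bar G=S$. A tame generator $\gamma$ acts on $U/Z\cong\F_{q^{2m}}$ by an element $\xi$ which generates $\F_{q^{2m}}^\times/\mu_{q+1}$. On a block $W$, the group $U$ acts through a quotient $U_3$, the unipotent radical of a Borel subgroup of $SU_3(q)$. The representation $\End(W)$ is the sum of the $q^2$ characters of $U_3/Z(U_3)=\F_{q^2}$. By \eqref{swan} and (F1), its Swan conductor over $K((t^{-1/n_0}))$ is
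\begin{equation}\label{endW}
n^2-1-(n-q)d=(q-1)d.
\end{equation}

We claim that $\F_p(\xi)=\F_{q^{2m}}$. Otherwise $n_0\le q^m-1$, so $m=1$ and $\xi$ generates $\F_q^\times$. Since $P$ is irreducible on $W$, it maps onto $U/Z$, and the ramification groups map to $\F_q$-subspaces. The breaks $\mu_1\le\mu_2$ of $U/Z$ over $K((t^{-1/n_0}))$ are positive integers, and \eqref{endW} gives $\mu_1+q\mu_2=q^2-q+1$. So $\mu_2=q-1=n_0$. Then $\gamma$ acts trivially on the last graded piece, which is absurd as $\xi\ne1$.

Therefore $U/Z$ is irreducible under $\gamma$, and it has a single break. By \eqref{endW}, this break is $d$ over $F$.

\smallskip
\emph{Step 2: the $U/Z$-torsor.} We allow $p$-power roots of $z$, which do not change Galois groups. Over $F$ the $U/Z$-torsor has an equation $Y^{q^{2m}}-Y=\Theta$. By equivariance under $\gamma$, we may take $\Theta$ to be a sum of monomials whose exponents are positive and lie in one class of $\ZZ[1/p]$ modulo $N$. Since $\xi$ generates the field, we may also assume that they have different prime-to-$p$ parts $\nu$. The largest $\nu$ is $d$. After applying an automorphism of $S$, the term $cz^d$ occurs, with $c\ne0$. We show that
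\begin{equation}\label{theta}
\Theta=cz^d.
\end{equation}

The group $U_3$ is the Galois group of the Hermitian curve $w^q+w=y^{q+1}$ over the line with coordinate $y^{q^2}-y$. Two $U_3$-torsors with the same quotient by the centre differ by a central torsor. So the extension of $F$ cut out by a block $W$ of $V_0$ has equations
$$y^{q^2}-y=\theta,\qquad u^p-u=\eta y^{q+1}+\varphi,$$
where $\theta$ is a non-zero constant multiple of $\Theta$, $\eta^q=-\eta\ne0$, and $\varphi\in K[z]$ is reduced.

Changing $y$, we can multiply any exponent of $\theta$ by $q^{\pm2}$. So we can arrange that the exponents of $\theta$ are $\nu/p^i$, with
$$\nu\equiv p^iq^{2l}d\equiv p^i(qn_0+q^{2l})\pmod N,\qquad0\le i<2\kappa,\quad0\le l<m.$$
The least positive residue of the right side is
$$
\begin{cases}
qn_0+q^{2l}&\text{if }i=0,\\
(q+1-p^i)n_0+p^iq^{2l}&\text{if }1\le i\le\kappa,\\
p^{i-\kappa}(n_0+q^{2l+1})&\text{if }i>\kappa.
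\end{cases}
$$
Since $\nu\le d$ and $p\nmid\nu$, every term other than $z^d$ has $1\le i\le\kappa$. Attach to each term the number
$$\Gamma_{i,l}=\nu+p^id/q=N+p^iq^{2l}+p^i/q.$$
These numbers are distinct, and none is an integer prime to $p$. They exceed $r$, except for $\Gamma_{0,0}=r$.

Suppose that \eqref{theta} fails. Let $\Gamma>r$ be the maximum of $\deg\varphi$ and of the $\Gamma_{i,l}$ that occur. It is attained only once. Choose a rational $r'$ with denominator prime to $p$, with $r<r'<\Gamma$ and $r'$ close to $\Gamma$. Let $\sigma$ be the automorphism $z\mapsto z(1+z^{-r'})$ of a suitable tame extension $F'$ of $F$. The breaks of our torsor are less than $r'$, so by Deligne's theorem on truncated local fields \cite{D84} it is isomorphic to its pull-back by $\sigma$.

The element $\delta=\sigma\theta-\theta$ has positive valuation. So $y_0=-\delta-\delta^{q^2}-\cdots$ converges, and $y+y_0$ solves the pull-back of the first equation. Modulo Artin--Schreier equivalence, $\eta(y^qy_0+yy_0^q)\sim-\eta\theta y_0^q$ and $\eta y_0^{q+1}\sim0$. Hence
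$$\Xi=\sigma\varphi-\varphi+\eta\theta(\delta^q+\delta^{q^3}+\cdots)$$
becomes trivial over $F'(y)$. That is, $\Xi\sim\alpha\theta$ over $F'$ for some $\alpha\in\F_{q^2}$.

Expand $\Xi$ in monomials. Those from $\sigma\varphi-\varphi$ are $z^{e-hr'}$, with $h\ge1$ and $e\le\deg\varphi$. The others are $z^{\nu'/p^{i'}}(z^{\nu-hr'})^{q^j/p^i}$, with $h\ge1$ and $j$ odd. Such a monomial has a pole exactly when
$$hr'<\nu+p^i\nu'/(p^{i'}q^j).$$
For given $(\nu,i)$, the resulting bound on $r'$ is at most $\Gamma_{i,l}$. Equality holds only for $h=j=1$ and $\nu'/p^{i'}=d$, and that monomial has a non-zero coefficient because $p\nmid\nu$. Likewise $z^{\deg\varphi-r'}$ has a non-zero coefficient.

So, for $r'$ close to $\Gamma$, exactly one monomial of $\Xi$ has a pole, and its order is at most $q(\Gamma-r')<1$. The break of $\Xi$, measured over $F$, then lies strictly between $0$ and $1$. The break of $\alpha\theta$ is an integer. This contradiction proves \eqref{theta}.

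\smallskip
\emph{Step 3: comparison.} Translate $g$ and reduce it, so that $x^{d-q}$ does not occur. This is possible because $p\nmid\binom dq$ and $d-q>d/p$. Let $g_1$ be the sum of the terms of $g$ with exponents in the admissible set (3) for $q$. It is an FM-polynomial. It is aperiodic, because $x^{d-q}$ occurs in $g_1(x+a)$ for $a\ne0$. By its rank it falls in case (ii) with the same $q$ and $m$, so \eqref{theta} gives a constant $c_1$ for it.

By \eqref{theta}, the homomorphism from the inertia group to $(U/Z)\rtimes\F_{q^{2m}}^\times$ is determined up to conjugacy by $c^Nt^d$. Suppose for the moment that $c^N=c_1^N$. After conjugating, the homomorphisms to $U$ attached to $g$ and $g_1$ over $F$ differ by a $\gamma$-equivariant homomorphism to $Z$. The group $Z$ is a space of Hermitian forms, on which $\gamma$ has the eigenvalues $\xi^{p^i(1+q^j)}$ with $j$ odd.

Taking the twists $\LL_{at}$ into account, corresponding blocks of $\Ai_g$ and $\Ai_{g_1}$ thus differ over $F$ by some $\LL_\phi$ with $\phi\in K[z]$ reduced. Each exponent of $\phi$ equals $N$ or is congruent to $p^id(1+q^j)\equiv p^i(1+q^j)$ modulo $N$. The exponents are prime to $p$ and at most $r$, hence at most $N$. Looking at base $p$ digits, each of them is $N$ or $1+q^j$ with $j<2m$ odd. Note that $1+q^j<d$.

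Let $e$ be the reduced degree of $g-g_1$. From \eqref{swan} and (F1), as in \eqref{endW}, we get
$$\sum_{\alpha\in\F_{q^2}}\deg(\phi+\alpha\theta)=(q^2-1)d+(q+1)e,$$
where $\deg0=0$. If $\deg\phi=N$ this gives $e=d-q$, and otherwise $(q+1)e=\deg\phi$. So
\begin{equation}\label{elist}
e\in\{0,\ d-q\}\cup\Big\{\frac{q^j+1}{q+1}:j<2m\text{ odd}\Big\}.
\end{equation}

To see that indeed $c^N=c_1^N$, note that replacing $g_1(x)$ by $g_1(\lambda x)$ multiplies $c_1^N$ by $\lambda^{-d}$. Choose $\lambda$ with $c^N=\lambda^{-d}c_1^N$. The argument just given shows that $g(x)-g_1(\lambda x)$ has degree less than $d$, so $\lambda^d=1$. Hence \eqref{elist} holds, and the definition of $g_1$ forces $g=g_1$.
\end{proof}

We do not decide whether case (iv) occurs for an individual Airy sheaf. The following necessary condition will exclude it in two-parameter families.

\begin{prop}\label{suz}
In case {\rm(iv)}, write $g=\sum c_ex^e$. Let $a^2=c_{11}/c_{13}$ and $w=c_{13}a^{13}+c_7a^7$. Then $a\ne0$ and
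$$g(ax+a)-g(ax)\sim Bx^2+Cx,\qquad B=w^{1/3}-w,\qquad B^3=-B.$$
If $B=0$, then also $C^3=-C$.
\end{prop}

\begin{proof}
By Lemma \ref{three}, $c_8=0$ and $c_{11}\ne0$. Rescale $x$ so that $a=1$ and $c_{11}=c_{13}=c$. Translations change neither $c$ and $c_7$ nor the truth of the statement, so we may assume $c_{10}=0$. The reduced form of $\Delta_1g$ is $R(x)=Ax^4+Bx^2+Cx$, where
$$A=c^{1/3}+c-c_7-c_5,\qquad B=c+c_7^{1/3}+c_5,\qquad A+B=w^{1/3}-w.$$
It suffices to prove that $A=0$, $B^3=-B$ and $C^3=-C$.

Since $\deg g''=9$, (F2) applies. Write $t=-g'(x)=-c\tau^4$, with $\tau=x^3-x+O(x^{-3})$. Then $x=y+O(y^{-3})$ for a root $y$ of $y^3-y=\tau$. The automorphism $y\mapsto y+1$ sends $x$ to $x+1+h$. Here $h=O(x^{-6})$, because $\Delta_1g'$ has degree at most $3$ and $g''$ has degree $9$. By Taylor expansion, this automorphism changes $g(x)+tx$ by
$$t+\Delta_1g(x)+O(1)\sim t+R(y).$$

Let $Y^9-Y=\tau$ and $i^2=-1$. Each of the four blocks $W_j$ is a sum of three lines. The group $P$ permutes them as it permutes the roots of $y^3-y=i^j\tau$, one of which is $y_j=(i^jY)^3+i^jY$. The subgroup $D\subseteq P$ fixing $Y$ acts diagonally, by cube roots of unity. The ratio of its characters on two consecutive lines of $W_j$ is $\xi_j=\LL_{t+R(y_j)}$.

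A non-scalar element of order $3$ of $6.Suz$ has eigenvalue multiplicities $(6,6,0)$, $(6,3,3)$ or $(4,4,4)$ on $V$ \cite{Atlas}. So its eigenspaces have dimension at most $6$. Choose $u\in P$ which moves the lines of $W_0$ and $W_2$ and fixes those of $W_1$ and $W_3$. For $v\in D$, the commutator $[u,v]$ is trivial on $W_1\oplus W_3$. It is therefore trivial, or has no eigenvalue $1$ on $W_0\oplus W_2$. Hence $v$ is either scalar on each of $W_0$ and $W_2$, or has three distinct eigenvalues on each. The same holds for $W_1$ and $W_3$.

Suppose that $v$ is scalar on the blocks of one of these pairs only. By (F1) we can multiply $v$ by an element of $P_0$ so that the two scalars agree. This produces an eigenspace of dimension $8$, which is impossible.

So $\xi_0$ and $\xi_1$ have the same kernel, and $\xi_0=\xi_1^{\pm1}$. The sign is $+$, because $t$ has reduced degree $28$ in $Y$ while $R(y_j)$ has degree at most $12$. Thus the reduced form of
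$$R(Y^3+Y)=A(Y^{12}+Y^{10}+Y^6+Y^4)+B(Y^6-Y^4+Y^2)+C(Y^3+Y)$$
is invariant under $Y\mapsto iY$. Its coefficients of $Y^{10}$, $Y^2$ and $Y$ must vanish, which gives the three equations.
\end{proof}

\section{Finite monodromy results for arbitrary $f$}\label{final}

It remains to show that the translations found above do not depend on $s$.

\begin{lemma}\label{additive}
Let $\alpha,\gamma,\delta$ be additive polynomials with $\gamma\ne0$. Suppose that either
\begin{enumerate}
\item $\alpha^m=\gamma^{m-1}\delta$, with $m\in\{2,p\}$, or
\item $p=3$ and $\alpha^7(\alpha^3+\gamma^2\delta)^2=\lambda\gamma^{11}$, with $\lambda\in K$.
\end{enumerate}
Then $\alpha/\gamma$ is constant.
\end{lemma}

\begin{proof}
We may assume $\alpha\ne0$. The equation $m=(m-1)p^u+p^v$ has only the integer solution $u=v=0$. So in case (1) the three polynomials have the same degree, and the same order at $0$. For an additive polynomial this order is the multiplicity of every root. Every root of $\gamma$ is a root of $\alpha$, so $\gamma$ divides $\alpha$, and the claim follows.

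In case (2) we may assume $\lambda\ne0$, by (1). Suppose that $\alpha^3$ and $\gamma^2\delta$ have different degrees. Then $13\deg\alpha=11\deg\gamma$ or $2\deg\delta=7(\deg\gamma-\deg\alpha)$, and both are impossible for powers of $3$. So the degrees agree, and $\deg\alpha=\deg\gamma$ as before. The same argument applies to the orders at $0$. Every root of $\alpha$ is a root of $\gamma$, and we conclude as in (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (c) holds, every $sf$ is an FM-polynomial, by Theorem \ref{KT} and Lemma \ref{subst}. All traces of $\FF_f$ are then algebraic integers, and (a) follows from \cite[Proposition 2]{GR24}. Clearly (a) implies (b).

We prove that (b) implies (c) by induction on $\deg f$, enlarging $k$ as needed. Quadratic polynomials are admissible, so assume that $f$ is not quadratic. If $\Delta_af$ is constant for some $a\ne0$, then $f=f_1(x^p-a^{p-1}x)+cx$ for some $f_1$ and $c$. By Lemma \ref{subst}, $f_1$ satisfies (b), and we are done by induction.

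Otherwise Proposition \ref{period} applies. There are then infinitely many $s$ for which $g_s=\sum c_e(s)x^e$ is an aperiodic, non-quadratic FM-polynomial of a fixed degree $d$. We shrink this infinite set of $s$ whenever convenient. By Lemmas \ref{two} and \ref{three} and Propositions \ref{list}, \ref{symplectic} and \ref{unitary}, there are two cases.

\smallskip
\emph{Case 1: every $g_s$ is in case {\rm(iv)} of Proposition \ref{list}.} By Proposition \ref{suz}, the quantity
$$w^2=c_{11}^7(c_{11}^3+c_{13}^2c_7)^2/c_{13}^{11}$$
takes finitely many values on our set, so it is a constant function of $s$. By Lemma \ref{additive}(2), $a^2=c_{11}/c_{13}$ is constant, and we fix $a$. Now $B$ and $C$ are additive polynomials in a root of $s$. As $B$ takes finitely many values on an infinite set, it is zero, and then so is $C$. Hence $g_s(x+a)\sim g_s(x)$, contrary to aperiodicity.

\smallskip
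\emph{Case 2: $g_s\sim h_s(x+b_s)$, where $h_s$ is reduced with exponents in a fixed admissible set $\EE$.} The set $\EE$ is not of type (1). If $(p,d)$ is $(3,5)$, $(3,7)$ or $(5,3)$, we may take $\EE$ to be $\{1,2,4,5\}$, $\{1,2,4,7\}$ or $\{1,2,3\}$. Translation followed by reduction preserves these supports, so we may take $b_s=0$. In the other cases put
$$
(i,m)=\begin{cases}
(1,2)&\text{in type (2) with $p\ge5$, and in type (3) with $q=2$,}\\
(1,p)&\text{in type (2) with $p=3$, and for $\{1,7\}$ with $p=5$,}\\
(q,2)&\text{in type (3) with $q>2$,}\\
(4,2)&\text{in type (4).}
\end{cases}
$$
Let $j\in\{i,mi\}$. Then $p\nmid\binom dj$. Moreover, in the expansion of $h_s(x+b_s)$ the term $\binom djc_d(s)b_s^jx^{d-j}$ is the only one whose exponent has the same prime-to-$p$ part as $d-j$. Indeed, with three exceptions, $d-j$ is prime to $p$ and exceeds both $d/p$ and all elements of $\EE$ below $d$. The exceptions are checked directly:
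\begin{itemize}
\item For $q=2$ and $j=1$, the odd number $(d-1)/2$ exceeds the smaller elements of $\EE$. Also $\binom d{(d-1)/2}$ is even, since $d\equiv3$ and $(d-1)/2\equiv5\pmod8$.
\item For $p=2$, $d=13$ and $j=8$, the coefficient $\binom{13}{10}$ is even.
\item For $p=5$, $d=7$ and $j=5$, the exponents that occur are $7,6,5,2,1,0$.
\end{itemize}

It follows that, on our infinite set, $c_d(s)b_s^i$ and $c_d(s)b_s^{mi}$ agree with additive polynomials $\alpha$ and $\delta$ in a root of $s$. They satisfy $\alpha^m=c_d^{m-1}\delta$. By Lemma \ref{additive}(1), $b_s^i$ is constant. Since $i$ is a power of $p$, $b_s=b$ is constant.

So, in all cases, the reduced form of $sf(x-b)$ has its exponents in $\EE$ for infinitely many $s$. By the observation at the start of Section \ref{periods}, $h(x)=f(x-b)$ is admissible. This proves (c).
\end{proof}

\end{document}
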